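\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\rH}{{\rm H}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Lines and double EPW sextics]{Lines of maximal contact and the invariant surface of a double EPW sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that the involution of a double EPW sextic fixes a constant cycle surface, which in the very general case meets all other constant cycle surfaces. The main point is that through each singular point of a sextic fourfold there is a line with contact of order at least six.
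\end{abstract}

\maketitle

\section{Introduction}
An Eisenbud--Popescu--Walter (EPW) sextic is a hypersurface $Y\subset \PP^5$ of degree $6$ attached to a Lagrangian subspace $A\subset\bigwedge^3\CC^6$. For general $A$ it is singular along a surface, and O'Grady \cite{OG06} realized it as the quotient
$$f:\tY\longrightarrow \tY/\iota=Y$$
of an irreducible holomorphic symplectic (IHS) fourfold by an involution. The fourfold $\tY$ is called a double EPW sextic; in this paper it is always smooth. The same construction for the annihilator of $A$ gives the dual double EPW sextic.

A subvariety of $\tY$ is a constant cycle subvariety if all of its points are rationally equivalent in $\tY$. Constant cycle surfaces give the smallest piece of Voisin's filtration on $\CH_0(\tY)$, see \cite{Voi16}. Laterveer and Vial suggested in \cite[Remark 2.7]{LV} that the invariant locus $Z$ of $\iota$ might be such a surface. Zhang proved this for general $\tY$ in \cite[Theorem 1.1]{Zha}, together with the fact that $Z$ meets every constant cycle surface when $\tY$ is very general. We give a new proof of this theorem in the following form (Theorems \ref{constant} and \ref{meet}), where $h$ is the pull-back of the hyperplane class.

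\begin{theorem}\label{main}
Let $\tY$ be a double EPW sextic or a dual double EPW sextic.
\begin{enumerate}
\item The invariant locus $Z$ is a constant cycle surface. The common class $o\in\CH_0(\tY)$ of its points satisfies $12o=h^4$.
\item Assume that $\tY$ has Picard number one, as is the case when it is very general. Then any two constant cycle surfaces $S,S'\subset\tY$ satisfy
$$S\cdot S'=\frac{3}{25}\,(h^2\cdot S)(h^2\cdot S')>0.$$
In particular, every constant cycle surface meets $Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{Zha} starts from Iliev and Manivel's description \cite{IM} of $\tY$ by conics on a Gushel--Mukai fourfold. It establishes a quadratic relation for the incidence correspondence on the fivefold of conics. It then shows that one coefficient of this relation is nonzero, by computing intersections of families of conics with their multiplicities; this computation is completed in an appendix by Mazzanti. In another direction, Feyzbakhsh, Guo, Liu and Zhang obtained constant cycle fixed loci in Bridgeland moduli spaces for Kuznetsov components of Gushel--Mukai fourfolds, see \cite[Section 6.3]{FGLZ}.

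Our proof of (1) takes place in $\PP^5$. The lines through a singular point $y\in Y$ form a $\PP^4$, and contact of order six at $y$ is given by only four equations. So such a line exists, and $6[y]$ is the class of a line section of $Y$. As $Z$ lies over the singular locus, (1) follows from Roitman's torsion theorem. Neither Gushel--Mukai fourfolds nor moduli spaces are needed.

The use of lines of maximal contact to produce rational equivalences goes back to Roitman \cite{Roi72}. Such lines give the constant cycle curve of hyperflexes on a quartic surface in Huybrechts' work \cite{Huy}, and constant cycle divisors on general Calabi--Yau hypersurfaces in Bazhov's work \cite[Construction 3.3]{Baz}. The idea of studying $\iota$-invariant $0$-cycles on the Calabi--Yau hypersurface $Y$ appears in \cite{LV}, following \cite{Voi12}. What we add is the observation that these lines reach every singular point of $Y$, and that this already proves (1).

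For (2), we show that the cohomology classes of constant cycle surfaces are proportional. This is an instance of Voisin's study of coisotropic classes \cite[Section 1.1]{Voi16}; see \cite[Proposition 2.5]{Lat} for Fano varieties of lines. It replaces the bound on the cone of effective $2$-cycles used in \cite{Zha}, which follows Ottem \cite{Ott} and applies to arbitrary surfaces. The subsequent results of \cite{Zha} on $1$-cycles and sheaves on Gushel--Mukai fourfolds are not treated here.

The argument for (1) also recovers Mazzanti's analogous theorem \cite{Maz} for double EPW quartics, see Remark \ref{quartic}.

\section{Notation}
We work over $\CC$ and use the following conventions.
\begin{itemize}
\item Chow groups have integral coefficients.
\item Surfaces are irreducible. Theorem \ref{main}(2) extends to reducible surfaces by linearity.
\item $Y\subset\PP^5$ is an EPW sextic, $H$ is its hyperplane class and $\ell\in\CH_1(\PP^5)$ is the class of a line.
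\item $f:\tY\rightarrow Y$ is the double cover, $\iota$ is the covering involution, $Z$ is the set of fixed points of $\iota$, and $h=f^*H$.
\item $\sigma$ is the symplectic form of $\tY$ and $q$ is the Beauville--Bogomolov form on $\rH^2(\tY,\QQ)$.
\end{itemize}

\section{Preliminaries}
This section states the known results on which the proof depends.

\subsection{EPW sextics}
Let $V_6$ be a vector space of dimension $6$, and let $A\subset\bigwedge^3V_6$ be Lagrangian for the wedge product. Put
$$Y_A^{\geq k}=\Big\{[v]\in\PP(V_6)\ \Big|\ \dim\big(A\cap (v\wedge{\textstyle\bigwedge^2}V_6)\big)\geq k\Big\},\qquad Y=Y_A^{\geq1}.$$
We always assume that $A$ contains no nonzero decomposable vector and that $Y_A^{\geq3}$ is empty. These conditions define a dense open subset of the Lagrangian Grassmannian. The following is due to O'Grady \cite{OG06,OG13}, see also \cite[Theorem B.2]{DK}.

\begin{theorem}\label{epw}
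The variety $Y$ is a sextic hypersurface, and its singular locus is the smooth irreducible surface $Y_A^{\geq2}$. It is the quotient of a projective IHS fourfold $\tY$ of $K3^{[2]}$-type by an involution $\iota$, whose fixed locus $Z$ maps isomorphically onto $Y_A^{\geq2}$. The class $h$ is ample and $q(h,h)=2$. The pairs $(\tY,h)$ form a locally complete family, so a very general $\tY$ has Picard number one.
\end{theorem}

Taking annihilators identifies the Lagrangian Grassmannians of $\bigwedge^3V_6$ and $\bigwedge^3V_6^\vee$. Thus a (very) general dual double EPW sextic is a (very) general double EPW sextic, and needs no separate treatment.

As for any fourfold of $K3^{[2]}$-type, we have $b_2(\tY)=23$, the cup product gives an isomorphism
\begin{equation}\label{sym}
\mathrm{Sym}^2\,\rH^2(\tY,\QQ)\cong \rH^4(\tY,\QQ),
\end{equation}
and classes $a,b,c,d\in\rH^2(\tY,\CC)$ satisfy the Fujiki relation
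\begin{equation}\label{fujiki}
a\cdot b\cdot c\cdot d=q(a,b)q(c,d)+q(a,c)q(b,d)+q(a,d)q(b,c).
\end{equation}
We refer to \cite{Bea} and \cite[Sections 2 and 3]{OG08}.

\subsection{Zero-cycles}
An effective Cartier divisor $D$ on a variety $P$ defines a homomorphism
\begin{equation}\label{gysin}
\CH_1(P)\longrightarrow\CH_0(D),\qquad [C]\longmapsto D\cdot C,
\end{equation}
see \cite[Sections 2.3 and 2.6]{Ful}. For an integral curve $C\not\subset D$, the image is the class of the scheme $D\cap C$. For $C\subset D$, it is the push-forward of $c_1(\cO_P(D)|_C)\cap[C]$. Neither $P$ nor $D$ has to be smooth.

We also use the classical theorems of Roitman \cite{Roi80} and Mumford \cite{Mum}; for the latter see also \cite[Proposition 10.24]{Voi03}.

\begin{theorem}\label{classical}
Let $M$ be a smooth projective variety.
\begin{enumerate}
\item {\rm (Roitman)} If $\rH^1(M,\cO_M)=0$, for instance if $M$ is IHS, then $\CH_0(M)$ is torsion-free.
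\item {\rm (Mumford)} Let $j:N\rightarrow M$ be a morphism from a smooth projective variety. If all points of $j(N)$ are rationally equivalent in $M$, then $j^*$ vanishes on $\rH^0(M,\Omega_M^2)$.
\end{enumerate}
\end{theorem}

\section{Constant cycle surfaces on \texorpdfstring{$\tY$}{Y}}
We now prove the two parts of Theorem \ref{main} in turn.

\subsection{Two facts about \texorpdfstring{$\CH_0(Y)$}{CH0(Y)}}
The first fact holds for every sextic hypersurface in $\PP^5$.

\begin{lemma}\label{line}
If $y$ is a singular point of $Y$, then $6[y]=Y\cdot\ell$ in $\CH_0(Y)$.
\end{lemma}
\begin{proof}
Choose coordinates with $y=[1:0:\dots:0]$. Since $y$ is singular, the equation of $Y$ has the form
$$x_0^4g_2+x_0^3g_3+x_0^2g_4+x_0g_5+g_6,$$
where $g_i$ is homogeneous of degree $i$ in $x_1,\dots,x_5$. The four forms $g_2,g_3,g_4,g_5$ have a common zero $[v]\in\PP^4$. On the line $L=\{[s:tv]\}$ through $y$, the equation of $Y$ restricts to $g_6(v)t^6$.

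If $g_6(v)\neq0$, then $Y\cap L$ is the divisor $6y$ on $L$. If $g_6(v)=0$, then $L\subset Y$ and $\cO_{\PP^5}(Y)|_L\cong\cO_L(6y)$. In both cases \eqref{gysin} sends $\ell=[L]$ to $6[y]$.
\end{proof}

The second fact is a standard property of quotients, compare \cite[Example 1.7.6]{Ful}. Since $f$ is not flat along $Z$, we include the proof.

\begin{lemma}\label{transfer}
Let $\gamma\in\CH_0(\tY)$ satisfy $\iota_*\gamma=\gamma$ and $f_*\gamma=0$. Then $\gamma=0$.
\end{lemma}
\begin{proof}
Represent $\gamma$ by a cycle $\Gamma$, and write $f_*\Gamma=\sum_i\dv(\varphi_i)$ with $\varphi_i$ a nonzero rational function on an integral curve $C_i\subset Y$. Choose an integral curve $C_i'\subset\tY$ mapping onto $C_i$, with degree $d_i\in\{1,2\}$, and let $\varphi_i'$ be the pull-back of $\varphi_i$ to $C_i'$. Then $f_*\dv(\varphi_i')=d_i\dv(\varphi_i)$. Hence
$$\Gamma'=2\Gamma-\sum_i\frac{2}{d_i}\dv(\varphi_i')$$
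represents $2\gamma$, and $f_*\Gamma'$ is zero as a cycle. The fibers of $f$ are the orbits of $\iota$, so $\Gamma'+\iota_*\Gamma'=0$. This gives $4\gamma=0$, and $\gamma=0$ by Theorem \ref{classical}(1).
\end{proof}

\subsection{The class of a point on \texorpdfstring{$Z$}{Z}}
The two lemmas give the first part of Theorem \ref{main}.

\begin{theorem}\label{constant}
Every point $z\in Z$ satisfies $12[z]=h^4$ in $\CH_0(\tY)$, and all points of $Z$ are rationally equivalent in $\tY$.
\end{theorem}
\begin{proof}
The class $h^4-12[z]$ is $\iota$-invariant. The point $f(z)$ is singular on $Y$, so the projection formula and Lemma \ref{line} give
$$f_*(h^4)=2H^4\cap[Y]=2\,Y\cdot\ell=12[f(z)].$$
By Lemma \ref{transfer}, we get $h^4=12[z]$. For $z,z'\in Z$ it follows that $12([z]-[z'])=0$, and so $[z]=[z']$ by Theorem \ref{classical}(1).
\end{proof}

\subsection{Intersections of constant cycle surfaces}
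The second part is a computation in cohomology.

\begin{theorem}\label{meet}
Assume that $\tY$ has Picard number one, and let $S,S'\subset\tY$ be constant cycle surfaces. Then
$$S\cdot S'=\frac{3}{25}\,(h^2\cdot S)(h^2\cdot S')>0.$$
In particular, $S\cap Z\neq\emptyset$.
\end{theorem}
\begin{proof}
Let $T=h^\perp\subset\rH^2(\tY,\QQ)$, and let $j:\tilde S\rightarrow\tY$ be induced by a resolution of $S$. Let $K\subset T$ be the kernel of $j^*|_T$. By Theorem \ref{classical}(2), the space $K\otimes\CC$ contains $\sigma$, and hence also $\bar\sigma$. The $q$-orthogonal complement of $K$ in $T$ therefore consists of rational $(1,1)$-classes. It is zero because the Picard number is one. As $q|_T$ is nondegenerate, $K=T$. Thus
\begin{equation}\label{vanish}
[S]\cdot t\cdot u=0\qquad\text{for all } t\in T\otimes\CC,\ u\in\rH^2(\tY,\CC),
\end{equation}
and the same holds for $S'$.

Take a $q$-orthonormal basis $e_1,\dots,e_{22}$ of $T\otimes\CC$ and put $w=12h^2-\sum_ie_i^2$. For $t,u$ as above, \eqref{fujiki} gives
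\begin{align*}
w\cdot t\cdot u&=12\cdot 2\,q(t,u)-(22+2)\,q(t,u)=0,\\
w\cdot h^2&=12\cdot12-22\cdot2=100.
\end{align*}
By \eqref{sym}, the class $h^2$ and the products $t\cdot u$ span $\rH^4(\tY,\CC)$. Poincar\'e duality now shows that
$$[S]=\frac{h^2\cdot S}{100}\,w.$$
Moreover $w\cdot S'=12\,h^2\cdot S'$ by \eqref{vanish} for $S'$, which proves the formula. The number is positive because $h$ is ample, so $S$ and $S'$ cannot be disjoint. By Theorem \ref{constant}, we may take $S'=Z$.
\end{proof}

This completes the proof of Theorem \ref{main}. For $S=S'=Z$ the formula agrees with Ferretti's numbers $h^2\cdot Z=40$ and $Z^2=192$ from \cite{Fer}, which we did not use.

\begin{remark}\label{quartic}
Let $P\subset\PP^9$ be the cone over the Segre variety $\PP^2\times\PP^2$. By \cite{IKKR}, the quotient of a general double EPW quartic by its involution is a quartic section $D\subset P$ avoiding the vertex, and the fixed surface maps to the singular locus of $D$.

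A singular point $y\in D$ lies in the cone $\Pi_a\cong\PP^3$ over some plane $\{a\}\times\PP^2$. Since $P$ is smooth at $y$, the equation of $D$ restricts on $\Pi_a$ to $x_0^2g_2+x_0g_3+g_4$, in coordinates with $y=[1:0:0:0]$. The forms $g_2,g_3$ have a common zero in $\PP^2$. As in Lemma \ref{line}, we obtain a line $L\subset\Pi_a$ with $D\cdot L=4[y]$. The class of $L$ in $\CH_1(P)$ is independent of $y$, because every $\Pi_a$ shares a line with the cone over a fixed plane $\PP^2\times\{b\}$. The proof of Lemma \ref{transfer} applies to any involution of a projective IHS variety. Hence the fixed surface is a constant cycle surface. This was first proved by Mazzanti \cite{Maz}, using conics on Verra fourfolds.
\end{remark}

\end{document}
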